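\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}

\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem{eje}[teo]{Example}
\newtheorem{que}[teo]{Question}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\DeclareMathOperator{\Zen}{Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\title{On Thompson's theorem for $w$-maximal $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
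Let $w$ be a group word and $p$ a prime. Generalising a theorem of
Thompson, Gonz\'alez-S\'anchez and Klopsch proved that $w(G)$ is
central in a $w$-maximal finite $p$-group $G$, provided that $w$ is
interchangeable in $G$. We prove that the conclusion holds for all
$w$-maximal finite $p$-groups if and only if $w$ is interchangeable in
all finite $p$-groups. This answers a question of theirs. We list
explicitly the outer commutator words with this property. The list is
independent of $p$ and contains infinitely many words besides the lower
central ones. As an application, every finite $p$-group has a subgroup
of derived length at most $k+1$ whose order is at least the index of
the $k$th derived subgroup.
\end{abstract}

\section{Introduction}

Fix a prime $p$. Thompson~\cite{Th69} showed that a finite $p$-group
has nilpotency class at most $2$ if its abelianisation is larger than
that of each proper subgroup. For odd $p$, work of Laffey~\cite{La73}
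and Kahn~\cite{Ka91} gives the same conclusion with the Frattini
quotient in place of the abelianisation. For $p=2$, Minh~\cite{Mi96}
found an example of class $3$.

Gonz\'alez-S\'anchez and Klopsch~\cite{GK11} placed these results in a
common setting. Let $w$ be a word, and write $w(G)$ for the
corresponding verbal subgroup of a group $G$. A finite group $G$ is
\emph{$w$-maximal} if $|H:w(H)|<|G:w(G)|$ whenever $H<G$. The word $w$
is \emph{interchangeable} in a finite $p$-group $G$ if
\begin{equation}\label{eq:inter}
  [w(N),G]\le [N,w(G)]\,[w(G),G]^p\,[w(G),G,G]
  \quad\text{for all } N\trianglelefteq G.
\end{equation}
Their main result \cite[Theorem~3.3]{GK11} states that
$w(G)\le\Zen(G)$ if $G$ is a $w$-maximal finite $p$-group in which $w$
is interchangeable. By \cite[Lemma~3.1]{GK11}, the following words are
interchangeable in every finite $p$-group: the lower central words
$\gamma_k=[y_1,\ldots,y_k]$, and the words $x^{p^i}\gamma_k$ with
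$k\le p-1$, or with $k=p$ and $i\ge2$. For odd $p$,
Gonz\'alez-S\'anchez and Zugadi-Reizabal~\cite{GZ14} added the words
$x^{p^i}\gamma_{p-1}^{p^{i-1}}\gamma_p$ with $i\ge2$.
Sabatini~\cite{Sa22}, for $k=2$, and Lisi and Sabatini~\cite{LS24}
extended the case $w=\gamma_k$ to all finite groups. Extremal
$\gamma_2$-maximal groups were constructed by Eberhard and
Sabatini~\cite{ES25}.

Our purpose is to determine the exact range of words for which
Thompson's theorem holds.

\begin{dfn}
  A word $w$ is a \emph{Thompson word} for $p$ if $w(G)\le\Zen(G)$ for
  every $w$-maximal finite $p$-group $G$.
\end{dfn}

We use two methods. A fibre product construction turns any failure of
\eqref{eq:inter} into a $w$-maximal group with non-central verbal
subgroup. A calculation with trees in free Lie algebras then detects
such failures for outer commutator words.

\medskip

The paper is arranged as follows. Section~\ref{sec:converse} contains
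the main result, Theorem~\ref{teo:main}: an arbitrary word is a
Thompson word for $p$ if and only if it is interchangeable in every
finite $p$-group, and this amounts to a single congruence in a free
pro-$p$ group. The theorem also characterises the words that are
interchangeable in all $w$-maximal $p$-groups, as asked in
\cite[Question~3.5]{GK11}. Proposition~\ref{pro:powers} shows that the
above range of words $x^{p^i}\gamma_k$ cannot be enlarged. In
Section~\ref{sec:new} we construct new Thompson words, the shortest
being $[[x_1,x_2],[x_3,x_4],x_5]$. They yield large subgroups of
bounded derived length in every finite $p$-group; see
Corollary~\ref{cor:large}. In Section~\ref{sec:class} we classify the
outer commutator words which are Thompson words
(Theorem~\ref{teo:class}). Section~\ref{sec:deep} addresses
\cite[Question~3.6]{GK11}, which asks how $w(G)$ lies in $G$ for other
words. Theorem~\ref{teo:deep} shows, in particular for the higher
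derived words, that no fixed term of the upper central series need
contain $w(G)$.

\medskip

\noindent\textit{Notation:} We write $G^{(s)}$ for the $s$th direct
power of $G$. Commutators are left-normed, and $[X,{}_mY]$ stands for
$[X,Y,\ldots,Y]$ with $m$ copies of $Y$. When a word is assembled from
other words, each constituent receives fresh variables. The word
$v\circ u$ arises by substituting a copy of $u$ for each variable of
$v$, so that $(v\circ u)(G)=v(u(G))$. The derived words are
$\delta_0=x$ and $\delta_{k+1}=[\delta_k,\delta_k]$.

%%%

\section{Thompson words and interchangeability}\label{sec:converse}

In this section $w=w(x_1,\ldots,x_n)$ is an arbitrary word. Let $e_i$
be the exponent sum of $x_i$ in $w$, and let $e=\gcd(e_1,\ldots,e_n)$.
Then $g^e\in w(G)$ for all $g\in G$, and $e=0$ precisely when $w$ is a
commutator word. We shall use the following observation from
\cite{GK11,LS24}: in a finite group $G$, a subgroup $H$ which is
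minimal subject to $|H:w(H)|\ge|G:w(G)|$ is $w$-maximal.

Our first lemma controls the verbal subgroups of subgroups of bounded
index in a large direct power.

\begin{lem}\label{lem:power}
  Let $P$ be a finite group, $\theta\colon w(P)\to Y$ an epimorphism
  onto an additive abelian group, and $b\in\N$. Let
  $\theta_s\colon w(P^{(s)})=w(P)^{(s)}\to Y$ be the sum of $s$ copies
  of $\theta$. If $s$ is large enough, then every $D\le P^{(s)}$ of
  index at most $b$ satisfies
  \[
    |Y:\theta_s(w(D))|\le|P^{(s)}:D|,
  \]
  and $\theta_s(w(D))=Y$ if $e=0$.
\end{lem}

\begin{proof}
  The action on the cosets of $D$ gives a homomorphism
  $P^{(s)}\to\Sym(b)$ with kernel inside $D$. If
  $s>2\,|\Hom(P,\Sym(b))|$, it has the same restriction to three of the
  factors, say the first three. Hence $(x,y,(xy)^{-1},1,\ldots,1)\in D$
  for all $x,y\in P$.

  Put $Y_0=\theta_s(w(D))$, and define $f\colon P^{(n)}\to Y/Y_0$ by
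  $f(\mathbf x)=\theta(w(\mathbf x))+Y_0$. Evaluating $w$ on the
  elements just found gives
  \[
    f(\mathbf x)+f(\mathbf y)+f((\mathbf{xy})^{-1})=0
    \quad\text{for all }\mathbf x,\mathbf y\in P^{(n)}.
  \]
  The case $\mathbf y=1$ yields $f(\mathbf x^{-1})=-f(\mathbf x)$. So
  $f$ is a homomorphism, and it is onto because its values generate
  $Y/Y_0$. Its restriction to the $i$th factor is
  $f_i\colon x\mapsto\theta(x^{e_i})+Y_0$. The map
  $h\colon x\mapsto\theta(x^e)+Y_0$ is an integral combination of the
  $f_i$, and each $f_i$ is a multiple of $h$. Thus $h$ is an
  epimorphism $P\to Y/Y_0$. If $e=0$, this forces $Y_0=Y$. In general,
  $g\mapsto\theta_s(g^e)+Y_0$ is an epimorphism $P^{(s)}\to Y/Y_0$
  which vanishes on $D$.
\end{proof}

We can now prove the main theorem.

\begin{teo}\label{teo:main}
  For every word $w$ and every prime $p$, the following are equivalent.
  \begin{enumerate}
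  \item[\textup{(1)}] $w$ is a Thompson word for $p$.
  \item[\textup{(2)}] $w$ is interchangeable in every $w$-maximal
    finite $p$-group.
  \item[\textup{(3)}] $w$ is interchangeable in every finite $p$-group.
  \item[\textup{(4)}] Let $F$ be the free pro-$p$ group on
    $x_0,x_1,\ldots,x_n$, and let $X$ be the normal closure of
    $x_1,\ldots,x_n$. Then $[w(x_1,\ldots,x_n),x_0]$ lies in the
    closure of $[X,w(F)]\,[w(F),F]^p\,[w(F),F,F]$.
  \end{enumerate}
\end{teo}

\begin{proof}
  Applying (3) to the finite quotients of $F$ gives (4). Conversely,
  (4) gives \eqref{eq:inter} on mapping $x_1,\ldots,x_n$ into $N$ and
  $x_0$ into $G$ in all possible ways. Clearly (3) implies (2), and (2)
  implies (1) by \cite[Theorem~3.3]{GK11}. We now assume that (3) fails
  and construct a counterexample to (1).

  \step{Step 1: the first building block.} Let \eqref{eq:inter} fail
  for $N_0\trianglelefteq E_0$. Passing to a quotient, we may assume
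  that its right-hand side is trivial. Choose $t\in E_0$ with
  $[w(N_0),t]\ne1$, and put $E=N_0\langle t\rangle$ and
  $N=N_0\langle t^p\rangle$. As $[w(E),E]$ is central of exponent $p$,
  the group $N$ centralises $w(E)$. Hence $t\notin N$, and $N$ is the
  kernel of an epimorphism $\xi\colon E\to\F_p$. Both $N$ and $w(E)$
  centralise $w(N)$, so $Nw(E)\ne E$. Therefore
  \[
    w(E)\le\Zen(N),\qquad [w(E),E]\le\Zen(E),\qquad [w(N),E]\ne1.
  \]
  For any sufficiently large additive cyclic $p$-group $C$, there is a
  homomorphism $\lambda_E\colon w(E)\to C$ which is non-zero on
  $[w(N),E]$.

  \step{Step 2: the second building block.} If $e=0$, put $K=\F_p^2$,
  let $\eta\colon K\to\F_p^2$ be the identity, and let the subgroup
  $M_K\le K$ and the map $\lambda_K\colon M_K\to C$ be trivial.

  If $e\ne0$, let $q$ be the largest power of $p$ dividing $e$. Then
  $p\mid q$, because $t^e\in N$. Let $K=\langle k_1,k_2\rangle$ be the
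  Heisenberg group over $\Z/pq\Z$, let $\eta\colon K\to\F_p^2$ be its
  Frattini quotient map, and put
  $M_K=\langle k_1^q,k_2^q,[k_1,k_2]\rangle$. Then
  $w(K)\le M_K\le\Zen(\ker\eta)$. Taking $C$ large enough, choose a
  homomorphism $\lambda_K\colon M_K\to C$ which is injective on
  $[K,K]$. For $x,y\in K$ we have $[x^e,y]=[x,y]^e$, and so
  \begin{equation}\label{eq:det}
    \lambda_K([x^e,y])\ne0
    \iff \eta(x),\eta(y)\text{ are linearly independent}.
  \end{equation}

  \step{Step 3: the fibre product.} Fix $m>2|C|^2$ and put
  $V=\F_p^{2m}$. The maps $\xi$ and $\eta$ induce epimorphisms from
  $E^{(2m)}$ and $K^{(m)}$ onto $V$. Let $\Gamma$ be the subgroup of
  $(E^{(2m)})^{(s)}\times K^{(m)}$ consisting of the elements whose
  $s+1$ components have the same image in $V$, and let
  $\pi\colon\Gamma\to V$ be the resulting epimorphism. Put
  \[
    P=N^{(2m)}\qquad\text{and}\qquad M=w(E)^{(2ms)}\times M_K^{(m)}.
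  \]
  Then $P^{(s)}$ and $M$ are normal in $\Gamma$, and
  \[
    P^{(s)}\le\ker\pi,\qquad w(\Gamma)\le M\le\Zen(\ker\pi),\qquad
    [M,\Gamma]\le\Zen(\Gamma).
  \]
  Let $\lambda\colon M\to C$ be the sum of $\lambda_E$ and $\lambda_K$
  over all coordinates. We obtain a homomorphism
  \[
    \theta\colon M\to Y:=\Hom(V,C),\qquad
    \theta(u)(\pi(g))=\lambda([u,g]).
  \]
  By the choice of $\lambda_E$, the restriction of $\theta$ to each of
  the $s$ copies of $w(P)$ is onto $Y$. This restriction is the same
  for all copies and does not depend on $s$. We may therefore choose
  $s$ as in Lemma~\ref{lem:power}, for $b=|C|\,|Y|$.

  Put $M_0=\ker\lambda\cap\ker\theta$. If $u\in M_0$ and $g\in\Gamma$,
  then $[u,g]$ lies in $\ker\lambda$ and, being central, also in
  $\ker\theta$. So $M_0\trianglelefteq\Gamma$. Choose a $w$-maximal
  subgroup $G=H/M_0$ of $\Gamma/M_0$ with
  $|G:w(G)|\ge|\Gamma/M_0:w(\Gamma/M_0)|$. Then
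  \[
    |\Gamma:H|\le|M:w(H)M_0|\le|C|\,|Y:\theta(w(H))|\le b.
  \]
  On the other hand, with $U=\pi(H)$ and $D=H\cap P^{(s)}$,
  Lemma~\ref{lem:power} gives
  \[
    |\Gamma:H|\ge|V:U|\,|P^{(s)}:D|\ge|V:U|\,|Y:\theta(w(H))|.
  \]
  It follows that $|V:U|\le|C|$.

  \step{Step 4: $w(G)$ is not central in $G$.} It suffices to show that
  $\lambda([w(H),H])\ne0$. If $e=0$, this holds because $U\ne0$ and, by
  Lemma~\ref{lem:power}, $\theta(w(H))=Y$.

  Let $e\ne0$. There are at most $|C|^2$ linear maps $\F_p^2\to V/U$.
  Hence three of the $m$ summands $\F_p^2$ of $V$, say the first three,
  map to $V/U$ in the same way. So there are $x,y\in H$ with
  \begin{align*}
    \pi(x)&=\bigl((1,1),(-1,0),(0,-1),0,\ldots,0\bigr),\\
    \pi(y)&=\bigl((1,0),(-1,0),(0,0),0,\ldots,0\bigr).
  \end{align*}
  Let $x',y'$ be the entries of $x,y$ in any one copy of $E$. Comparing
  the two vectors, we see that $y'\in N$ or $x'\notin N$. In either
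  case $y'\in N\langle x'\rangle$, and so $y'$ commutes with $(x')^e$.
  By \eqref{eq:det}, exactly one copy of $K$, namely the first,
  contributes to $\lambda([x^e,y])$. Thus $\lambda([x^e,y])\ne0$, and
  $x^e\in w(H)$.
\end{proof}

Consequently, to show that $w$ is not a Thompson word, it is enough to
violate \eqref{eq:inter} in one finite $p$-group, $w$-maximal or not.

\begin{pro}\label{pro:powers}
  Let $q=p^i$ with $i\ge1$. Put $\kappa=p-1$ if $i=1$, and $\kappa=p$
  if $i\ge2$. Then $x^q\gamma_k$ is a Thompson word for $p$ if and only
  if $k\le\kappa$. The word $x^q$ is not a Thompson word for $p$.
\end{pro}

\begin{proof}
  The case $k\le\kappa$ is covered by \cite[Lemma~3.1]{GK11}. Let $w$
  be $x^q$, or $x^q\gamma_k$ with $k>\kappa$. We generalise
  \cite[Example~3.2]{GK11}. In $\Lambda=\Z_p[[T]]$ put
  \[
    \m=(p,T),\qquad J=(q,\,p^{i-1}T^{p-1},\,T^\kappa),\qquad
    \nu(T)=\frac{(1+T)^q-1}{T}.
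  \]
  We have $\nu\equiv q+\binom qpT^{p-1}$ modulo $(qT,T^p)$, and the
  exact power of $p$ dividing $\binom qp$ is $p^{i-1}$. Hence
  $\nu(f)\in J$ for all $f\in T\Lambda$.

  The module $A=\Lambda/(\nu\Lambda+T\m J)$ is finite. Let
  $E=\langle t\rangle\ltimes A$, where $t$ has order $q$ and acts as
  $1+T$. For $a\in A$ we have $(t^ja)^q=a\,\nu((1+T)^j-1)$, and
  $\gamma_{\kappa+1}(E)=AT^\kappa$. So $w(E)\le AJ$. For $N=A$, the
  right-hand side of \eqref{eq:inter} is therefore trivial, while the
  left-hand side is $qTA$.

  Suppose that $qT\in\nu\Lambda+T\m J$. As $\nu(0)\ne0$, we can cancel
  $T$ and obtain $q=\nu f+g$ with $f\in\Lambda$ and $g\in\m J$. The
  constant term of $g$ is divisible by $pq$, so $f(0)$ is a unit. The
  coefficient of $T^{p-1}$ in $g$ is divisible by $q$, so
  $q\mid\binom qpf(0)$, which is false. Thus $qTA\ne0$, and
  Theorem~\ref{teo:main} applies.
\end{proof}

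For $q=2$ this recovers the phenomenon discovered by Minh~\cite{Mi96}.

%%%

\section{New Thompson words and applications}\label{sec:new}

An \emph{outer commutator word} is a single variable, or a commutator
$[u_1,u_2]$ of two outer commutator words in disjoint variables. Its
\emph{weight} is the number of its variables. We identify words which
differ by renaming variables or by swapping the two entries of some
brackets; this does not affect verbal subgroups.

\begin{dfn}
  Let $\cC$ be the smallest class of outer commutator words which
  contains $x$ and the words
  \[
    \omega_{a,m}=[\gamma_{a+1},{}_m\gamma_a,{}_{a-1}x]
    \qquad(a\ge1,\ m\ge0),
  \]
  and which contains $[v\circ\gamma_a,{}_{a-1}x]$ whenever $v\in\cC$
  and $a\ge2$.
\end{dfn}

\begin{eje}
  We have $\omega_{1,m}=\gamma_{m+2}$. Apart from lower central words,
  the members of $\cC$ of weight at most $7$ are
  $[\gamma_2,\gamma_2,x]$, $[\gamma_3,\gamma_2,x]$ and
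  $[\gamma_2,\gamma_2,\gamma_2,x]$.
\end{eje}

Call a word $w$ \emph{strongly interchangeable} if
$[w(N),G]\le[w(G),N]$ for all groups $G$ and all
$N\trianglelefteq G$. Such a word is a Thompson word for every prime.
For an outer commutator word $u$ and normal subgroups $X,N$ of $G$,
define $D_u(X,N)\trianglelefteq G$ recursively by $D_x(X,N)=X$ and
\[
  D_{[u_1,u_2]}(X,N)=D_{u_1}([X,u_2(N)],N)\,D_{u_2}([X,u_1(N)],N).
\]
This subgroup lies in $X$ and is monotone in $X$ and $N$. The standard
inclusion $[X,\gamma_j(N)]\le[X,{}_jN]$ shows that
$D_{\gamma_a}(X,N)=[X,{}_{a-1}N]$.

\begin{lem}\label{lem:D}
  Let $u$ be an outer commutator word and let $X,N\trianglelefteq G$.
  \begin{enumerate}
  \item[\textup{(a)}] $[X,u(N)]\le[D_u(X,G),N]$.
  \item[\textup{(b)}] $[D_u(X,N),G]\le[D_u(X,G),N]\,[X,u(G)]$.
  \item[\textup{(c)}] If $v$ is strongly interchangeable, then there is
    a strongly interchangeable word $w$ with $w(H)=D_u(v(u(H)),H)$ for
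    all groups $H$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Parts (a) and (b) are trivial for $u=x$. Let $u=[u_1,u_2]$ and argue
  by induction. By the three subgroups lemma,
  \[
    [X,u(N)]\le[X,u_2(N),u_1(N)]\,[X,u_1(N),u_2(N)],
  \]
  and (a) follows. For (b), induction gives
  \[
    [D_{u_1}([X,u_2(N)],N),G]\le[D_u(X,G),N]\,[X,u_2(N),u_1(G)].
  \]
  The last factor lies in $[X,u_1(G),u_2(N)]\,[X,u(G)]$, and
  $[X,u_1(G),u_2(N)]$ lies in $[D_u(X,G),N]$ by (a). The other factor
  of $D_u(X,N)$ is treated symmetrically.

  In (c), a word $w$ with the stated verbal subgroups exists, because
  products and commutators of verbal subgroups come from products and
  commutators of words in disjoint variables. Put $X=v(u(N))$. By (b),
  $[w(N),G]\le[w(G),N]\,[X,u(G)]$. The hypothesis on $v$, applied to
  $u(N)\trianglelefteq u(G)$, and (a) give
  $[X,u(G)]\le[v(u(G)),u(N)]\le[w(G),N]$.
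\end{proof}

\begin{pro}\label{pro:C}
  Every word in $\cC$ is strongly interchangeable.
\end{pro}

\begin{proof}
  By Lemma~\ref{lem:D}(c) with $u=\gamma_a$, it suffices to consider
  $w=\omega_{a,m}$. Put $A=\gamma_a(G)$, $B=\gamma_a(N)$ and
  $X=\gamma_{a+1}(N)$. We apply Lemma~\ref{lem:D}(b), first in $G$ with
  $u=\gamma_a$ and then in $A$ with $u=\gamma_{m+1}$:
  \begin{align*}
    [w(N),G]&\le[w(G),N]\,[X,{}_mB,A]\\
            &\le[w(G),N]\,[X,{}_mA,B]\,[\gamma_{m+1}(A),X].
  \end{align*}
  By Lemma~\ref{lem:D}(a), the second factor lies in $[w(G),N]$ and the
  third lies in $[\gamma_{m+1}(A),{}_aG,N]$. The latter group is also
  contained in $[w(G),N]$, because
  $[\gamma_{m+1}(A),G]\le[G,{}_{m+1}A]=[\gamma_{a+1}(G),{}_mA]$.
\end{proof}

The next application needs no interchangeability hypothesis on $u$. The
case $u=x$ is \cite[Proposition~3.7]{GK11}.

\begin{cor}\label{cor:large}
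  Let $u$ be an outer commutator word and $c\in\N$. Every finite
  $p$-group $G$ has a subgroup $H$ such that
  $|H|\ge|G:\gamma_c(u(G))|$ and $u(H)$ has class at most $c$. In
  particular, $G$ has a subgroup of derived length at most $k+1$ and
  order at least $|G:\delta_k(G)|$.
\end{cor}

\begin{proof}
  Take $w$ as in Lemma~\ref{lem:D}(c) with $v=\gamma_c$. Choose a
  $w$-maximal $H\le G$ with
  $|H|\ge|G:w(G)|\ge|G:\gamma_c(u(G))|$. As $w$ is a Thompson word,
  Lemma~\ref{lem:D}(a) yields $[\gamma_c(u(H)),u(H)]\le[w(H),H]=1$.
  For the last assertion take $u=\delta_k$ and $c=1$.
\end{proof}

%%%

\section{Outer commutator words and free Lie algebras}
\label{sec:class}

We now show that $\cC$ contains all outer commutator Thompson words.

A \emph{tree} will be a finite tree whose vertices have degree $1$
(the leaves) or $3$. We identify a leaf with the edge containing it and
call the other edges \emph{inner}. A \emph{cherry} is a pair of leaves
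with a common neighbour. In a tree with at least four leaves there are
at least two cherries, and they are pairwise disjoint. Outer commutator
words of weight $k$ correspond to pairs $(T,r)$, where $T$ is a tree
with $k+1$ leaves and the root $r$ is one of the leaves.

We use the well-known cyclic structure on multilinear Lie polynomials;
see \cite{Ko93,GeKa95}. For a finite set $X$ with $|X|\ge2$, consider
the trees with leaves labelled bijectively by $X$ and with a cyclic
order of the edges at each vertex of degree $3$. Let $\cT(X)$ be their
rational span modulo the local antisymmetry and Jacobi relations. These
relations do not refer to a root. For each $x\in X$, reading $x$ as the
root identifies $\cT(X)$ with the multilinear part of the free Lie
algebra on $X\setminus\{x\}$. A labelling $\sigma$ of the leaves of $T$
thus gives a non-zero element $T_\sigma\in\cT(X)$, defined up to sign.

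Call $(T,r)$ \emph{cyclic} if, for one and hence for every $x\in X$,
each $T_\sigma$ is a linear combination of the $T_\rho$ with
$\rho(r)=x$.

\begin{lem}\label{lem:cyclic}
  If the word $w$ corresponding to $(T,r)$ is a Thompson word for some
  prime $p$, then $(T,r)$ is cyclic.
\end{lem}

\begin{proof}
  Let $w$ have weight $k$. Let $E$ be the free nilpotent group of class
  $k+1$ on $x_0,\ldots,x_k$, and put
  $N=\langle x_1,\ldots,x_k\rangle[E,E]$. Let $L$ be the multilinear
  part of the free rational Lie algebra on $x_0,\ldots,x_k$. Let $W_i$
  be the span of the multilinear monomials of shape $w$ in the
  generators other than $x_i$, and put $L_0=\sum_{i=1}^k[W_i,x_i]$.
  The group $\gamma_{k+1}(E)$ is the degree $k+1$ component of the free
  Lie ring. Projection to the multilinear part therefore gives a
  homomorphism $\psi\colon\gamma_{k+1}(E)\to L/L_0$.

  The group $[w(E),E]$ is generated by the elements
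  $[w(x_{j_1},\ldots,x_{j_k}),x_j]$, and $[w(E),N]$ is generated by
  those with $j\ge1$. Such an element is killed by $\psi$ unless $j=0$
  and all indices are distinct. Hence
  \[
    \psi([w(E),N])=0\qquad\text{and}\qquad
    Z:=\psi([w(E),E])=\psi([w(N),E]).
  \]
  Suppose that the free abelian group $Z$ is non-zero. In
  $E/\psi^{-1}(pZ)$ the right-hand side of \eqref{eq:inter} is then
  trivial, while the left-hand side contains an element of order $p$.
  Finitely generated nilpotent groups are residually finite, so this
  element survives in a finite $p$-quotient. This contradicts
  Theorem~\ref{teo:main}. Therefore $[w(x_1,\ldots,x_k),x_0]\in L_0$.

  Repeated use of $[[u,v],t]=[u,[v,t]]-[v,[u,t]]$ gives
  \[
    [w(x_1,\ldots,x_k),x_0]=\sum_{i=1}^k\pm[w_i,x_i]\quad\text{in }L,
  \]
  where $w_i$ is the same labelled tree read with root $x_i$. An
  expression $\sum_{i=1}^k[u_i,x_i]$ with multilinear $u_i$ is unique,
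  because the left-normed monomials starting with $x_0$ form a basis of
  $L$. So $w_i\in W_i$ for all $i$. After relabelling, this says that
  $(T,r)$ is cyclic.
\end{proof}

To exploit cyclicity we need a supply of linear maps on $\cT(X)$. Let
$B\subseteq X$ with $|B|\ge2$, and let $R$ be a commutative
$\Q$-algebra. A \emph{weighting} is a family $\alpha=(\alpha_b)_{b\in B}$
in $R$ with sum zero. For an edge $f$ of a tree labelled by $B$, let
$\alpha_f$ be the sum of the $\alpha_b$ on one side of $f$; it is
defined up to sign. The \emph{generic} weighting takes values in the
polynomial ring $\Q[\alpha_b\mid b\in B]/(\sum_b\alpha_b)$. For this
weighting, distinct edges give non-proportional linear forms $\alpha_f$.

Assign a weighting $\alpha^h$ to each $h\in X\setminus B$. Choose a
root in $B$, and let $h$ act on the free Lie algebra over $R$ on the
other elements of $B$ as the derivation $b\mapsto\alpha^h_b\,b$. These
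derivations commute. Evaluation in the semidirect product with the
abelian Lie algebra on $X\setminus B$ gives a linear map
\[
  \tau\colon\cT(X)\to\cT(B)\otimes_\Q R.
\]
Call a labelling $\sigma$ of $T$ \emph{$B$-admissible} if every cherry
has a label in $B$. If $\sigma$ is not $B$-admissible, then
$\tau(T_\sigma)=0$. If it is, let $S$ be the tree spanned by the leaves
labelled in $B$, with vertices of degree $2$ suppressed. Each leaf with
a label $h\notin B$ is then attached directly to an edge $f(h)$ of $S$,
and
\begin{equation}\label{eq:tau}
  \tau(T_\sigma)=\pm S_\sigma\otimes
  \prod_{h\in X\setminus B}\alpha^h_{f(h)}.
\end{equation}

\begin{teo}\label{teo:class}
  Let $p$ be any prime. An outer commutator word is a Thompson word for
  $p$ if and only if it belongs to $\cC$.
\end{teo}

\begin{proof}
  By Proposition~\ref{pro:C} and Lemma~\ref{lem:cyclic}, it suffices to
  show that the word $w$ of a cyclic pair $(T,r)$ lies in $\cC$. We use
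  induction on the number of leaves, which we may assume to be at least
  four. All spans below are taken over $\Q$.

  Let $T$ have $c$ cherries, take $|B|=c$, and fix $x\in B$. A
  $B$-admissible labelling places exactly one element of $B$ in each
  cherry. If $r$ were not in a cherry, $\tau$ would kill all $T_\rho$
  with $\rho(r)=x$, and hence all $T_\sigma$. For the generic weighting
  this contradicts \eqref{eq:tau}. So $r$ lies in a cherry. If $c=2$,
  then $w$ is a lower central word. Assume that $c\ge3$.

  Let $S$ be the tree spanned by $r$ and one leaf from each of the
  other cherries. Let $g_f$ be the number of remaining leaves of $T$
  attached to the edge $f$ of $S$; thus $g_v\ge1$ for each leaf $v$ of
  $S$. From now on $\sigma,\rho$ denote labellings of $S$ by $B$. For a
  weighting $\alpha$ put $A(\sigma)=\prod_f\alpha_f^{g_f}$, computed
  with the labelling $\sigma$. Giving all of $X\setminus B$ the
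  weighting $\alpha$, we obtain from cyclicity
  \begin{equation}\label{eq:C1}
    S_\sigma\otimes A(\sigma)\in
    \bigl\langle S_\rho\otimes A(\rho)\mid\rho(r)=x\bigr\rangle.
  \end{equation}
  The choice $\alpha_b=1$ for all $b\ne x$ shows that $(S,r)$ is
  cyclic. By induction, its word $w'$ lies in $\cC$.

  Next give one label $h\in X\setminus B$ a second weighting $\beta$,
  and apply cyclicity with $h$ at the root. For each edge $f$ with
  $g_f>0$ we obtain
  \begin{equation}\label{eq:C2}
    S_\sigma\otimes\frac{\beta_f\,A(\sigma)}{\alpha_f}\in
    \Bigl\langle S_\rho\otimes
    \frac{\beta_{\rho(r)}\,A(\rho)}{\alpha_{\rho(r)}}
    \Bigm|\rho\text{ arbitrary}\Bigr\rangle,
  \end{equation}
  where division means omission of a factor.

  For $B'\subseteq B$ with $|B'|\ge2$, let $\tau'$ be the analogous map
  on $\cT(B)$, for which all of $B\setminus B'$ receives the generic
  weighting $\alpha'$ on $B'$. Then $\tau'(S_\sigma)\ne0$ if and only
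  if $\sigma$ is $B'$-admissible.

  \step{Step 1: $g_f=0$ for every inner edge $f$ of $S$.} Suppose that
  $g_f>0$. Let the side of $f$ away from $r$ contain $k_1$ leaves and
  $c_1$ cherries of $S$, so that $k_1>c_1\ge1$. Let $B'$ consist of $x$
  and one further label for each cherry of $S$ not containing $r$.
  Define a weighting $\alpha$ on $B$, with values in $\Q[z]$, by
  \[
    \alpha_b=z+k_1-c_1\quad(b\in B'\setminus\{x\}),\qquad
    \alpha_b=-c_1\quad(b\in B\setminus B').
  \]
  The $B'$-admissible labellings $\rho$ with $\rho(r)=x$ are those
  which place exactly one element of $B'\setminus\{x\}$ in each cherry
  not containing $r$. Up to sign, they all give the same polynomial
  $A(\rho)=A$, and they give $\alpha_f=\pm c_1z$. Moreover $A\ne0$,
  since each of its factors is $\pm c_1$ or has degree $1$. Applying
  $\tau'\otimes1$ to \eqref{eq:C1}, we find that $A(\sigma)\in\Q A$ for
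  every $B'$-admissible $\sigma$.

  Fix a $B'$-admissible $\sigma$ with $\sigma(r)=x$. Both sides of $f$
  carry a label other than $x$, so there is a rational weighting
  $\beta$ with $\beta_x=0$ and $\beta_f\ne0$. Applying $\tau'\otimes1$
  to \eqref{eq:C2}, we find that $A/z$ lies in the span of the
  functions $A/\alpha_b$ with $b\ne x$. None of these $\alpha_b$
  vanishes at $z=0$. Comparing orders of vanishing at $z=0$ gives a
  contradiction.

  \step{Step 2: the numbers $g_v$ for the leaves $v$ of $S$.} Take
  $\alpha$ generic. Now
  $A(\sigma)=\pm\prod_v\alpha_{\sigma(v)}^{g_v}$. By \eqref{eq:C1},
  every $A(\sigma)$ is divisible by $\alpha_x^{g_r}$. Hence
  $d_v:=g_v-g_r\ge0$ for all $v$. Put $a=g_r+1$. If all $d_v$ vanish,
  then $w=[w'\circ\gamma_a,{}_{a-1}x]\in\cC$.

  Suppose that exactly $l\ge1$ of the $d_v$ are positive. Fix $v$ with
  $d_v>0$, and let $\sigma(v)=x$. Cancel $\prod_b\alpha_b^{g_r}$ from
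  \eqref{eq:C1}, and use the $\alpha_b$ with $b\ne x$ as independent
  variables. It follows that every monomial of
  \[
    \Bigl(\sum_{b\ne x}\alpha_b\Bigr)^{d_v}
    \prod_{u\ne v}\alpha_{\sigma(u)}^{d_u}
  \]
  involves exactly $l$ variables. But if $l\ge2$, there is a monomial
  in $l-1$ variables, and if $l=1$ and $d_v\ge2$, there is one in two
  variables. So $l=1$ and $d_v=1$. Comparing coefficients of $\alpha_y$
  in the cancelled form of \eqref{eq:C1} gives, for every
  $y\in B\setminus\{x\}$,
  \begin{equation}\label{eq:C3}
    \sigma(v)=x\ \Longrightarrow\
    S_\sigma\in\bigl\langle S_\rho\mid\rho(r)=x,\ \rho(v)=y\bigr\rangle.
  \end{equation}

  \step{Step 3: every branch of $S$ off the path from $r$ to $v$ is a
  single leaf.} This will give $w=\omega_{a,c-2}$ and finish the proof.
  The claim is clear for $c=3$, so let $c\ge4$. Since $(S,r)$ is
  cyclic, $r$ lies in a cherry of $S$, as at the start of the proof.
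  This cherry is not $\{r,v\}$. Otherwise, for
  $B'=B\setminus\{x,y\}$, the map $\tau'$ would kill the span in
  \eqref{eq:C3}, but would not kill an $S_\sigma$ with $\sigma(v)=x$
  and $\sigma(r)\ne y$.

  Suppose that some branch off the path is not a single leaf. Let $i$
  and $j$ be the numbers of single leaves attached to the path before
  the first such branch, counted from $v$ and from $r$ respectively.
  Then $j\ge1$. Let $B'$ consist of $x$, $y$ and one further label for
  each cherry containing neither $r$ nor $v$; thus $|B'|\ge3$. Consider
  a $B'$-admissible $\rho$ with $\{\rho(r),\rho(v)\}=\{x,y\}$. In the
  polynomial factor of $\tau'(S_\rho)$, the forms $\alpha'_{\rho(v)}$
  and $\alpha'_{\rho(r)}$ have multiplicities exactly $i$ and $j$. Fix
  a $B'$-admissible $\sigma$ with $\sigma(v)=x$ and $\sigma(r)=y$.
  Divisibility by powers of $\alpha'_x$ and $\alpha'_y$ in
  \eqref{eq:C3} gives $i\ge j$ and $j\ge i$.

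  So $i=j\ge1$. Hence $v$ lies in a cherry $\{v,v'\}$, and $|B'|$ is
  the number of cherries of $S$. Put $y'=\sigma(v')\notin B'$, and
  modify $\tau'$ by giving $y'$ a rational weighting $\beta$ with
  $\beta_x\ne0$. If $\rho(r)=x$ and $\rho(v)=y'$, then the image of
  $S_\rho$ is divisible by $(\alpha'_x)^j$. The image of $S_\sigma$
  contains $\alpha'_x$ with multiplicity exactly $j-1$. This
  contradicts \eqref{eq:C3} for the label $y'$.
\end{proof}

%%%

\section{$w$-Maximal $p$-groups of large class}\label{sec:deep}

For many words outside $\cC$, including $\delta_k$ with $k\ge2$,
Thompson's theorem cannot be repaired by replacing the centre with a
higher term of the upper central series.

\begin{teo}\label{teo:deep}
  Let $w=[u,v]$ be an outer commutator word in which $u$ and $v$ have
  weight at least $2$. For every prime $p$ and every $m\in\N$, there is
  a $w$-maximal finite $p$-group $G$ such that $w(G)$ is cyclic of
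  order $p^m$ and $w(G)\not\le\Zen_{m-1}(G)$.
\end{teo}

\begin{proof}
  Let $w$ have weight $k$, and let $c\ge2$ be the number of its
  subwords of weight $2$. Put $O=\Z/p^m\Z$ and
  $R=O[\varepsilon]/(\varepsilon^{k-c+1})$. Let $E$ be the finite
  $p$-group of upper triangular matrices over $R$, indexed by
  $0,\ldots,c$, with diagonal $(d_0,\ldots,d_{c-1},1)$, where
  $d_0\in1+pO$ and $d_1,\ldots,d_{c-1}\in1+\varepsilon R$. Let $N$ be
  the kernel of $d_0\colon E\to1+pO$. Write $e_{ij}$ for the matrix
  units and put $M=1+Re_{0c}\cong R$. Then
  $w(E)\le\gamma_c([E,E])\le M$, and $E$ acts on $M$ through the
  scalars $d_0^{-1}$.

  We claim that $1\pm\varepsilon^{k-c}e_{0c}\in w(N)$. Substitute
  $1+e_{j-1,j}$ for one variable in the $j$th subword of weight $2$,
  counted from the left, and choose the other $k-c$ variables from the
  inside outwards. Each of them is bracketed with a subword of $u$ or
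  of $v$, whose value has the form $1+fe_{ij}$ with $(i,j)\ne(0,c)$. A
  suitable diagonal matrix in $N$ therefore makes this bracket equal to
  $1\pm\varepsilon fe_{ij}$. All remaining brackets have the form
  $[1+fe_{ij},1+f'e_{jl}]=1+ff'e_{il}$. This proves the claim.

  Let $\theta\colon M\to O$ extract the coefficient of
  $\varepsilon^{k-c}$, so that $\theta(w(N))=O$. Choose $s$ as in
  Lemma~\ref{lem:power}, for $P=N$ and $b=p^m$. Let
  $\Gamma\le E^{(s)}$ consist of the tuples whose entries have the same
  $d_0$. The sum $\theta_s\colon M^{(s)}\to O$ is $O$-linear, so its
  kernel is normal in $\Gamma$. Put $G=\Gamma/\ker\theta_s$. Then
  $w(G)\cong O$, and $G$ acts on it through the full group $1+pO$.
  Hence $[w(G),{}_{m-1}G]\ne1$.

  Let $H<G$. If $|G:H|>p^m$, then $|H|<|G:w(G)|$. Otherwise the
  preimage of $H$ meets $N^{(s)}$ in a subgroup of index at most $p^m$,
  and Lemma~\ref{lem:power} gives $w(H)=w(G)$. In both cases
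  $|H:w(H)|<|G:w(G)|$.
\end{proof}

The same action of $1+pO$ on $O$ is used in \cite{LS24} to obtain
groups of large class which satisfy the non-strict form of
$\gamma_2$-maximality. All the $w$-maximal groups constructed here have
abelian verbal subgroups, and we leave the following problem open.

\begin{que}
  Is the derived length of $\delta_2$-maximal finite $p$-groups
  bounded?
\end{que}

\end{document}
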